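\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\relto}{\nrightarrow}

\begin{document}

\title{Gromov distances and the existence of\\ normal lax extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lax extension of a set functor to relations is normal if it preserves identities. Goncharov, Hofmann, Nora, Schr\"oder and Wild asked for a characterization, by preservation of limits, of the functors that admit one. We show that limits in $\Set$ allow no such characterization: there are two finitely presented functors which preserve the same limits, and weakly preserve the same limits, while only one of them has a normal lax extension. Our tool is a Gromov distance between terms, formed as a join over modules. It gives an exact criterion, which is the same for all quantales and amounts to the preservation of certain comma objects of ordered sets. We also show that a functor with a normal lax extension need not have a greatest one, and that existence is $\PSPACE$-complete for finitely presented functors.
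\end{abstract}

\maketitle

\section{Introduction}

Set functors have been applied to relations ever since Barr \cite{Ba} described topological spaces as relational algebras. His construction respects composition exactly when the functor weakly preserves pullbacks. Beyond that case one works with \emph{lax extensions}. These belong to the basic data of monoidal topology \cite{HST}, and in coalgebra they determine notions of simulation and of behavioural distance \cite{Le,MV,WS}. The \emph{normal} ones, which preserve identity relations, are of special importance. Marti and Venema \cite{MV} proved that their bisimilarity is behavioural equivalence. They also proved that a finitary functor has a normal lax extension if, and only if, it has a separating set of monotone predicate liftings, which is the ingredient of an expressive monotone modal logic.

One would like to read off from the functor itself whether such an extension exists. The strongest results known to us are those of Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{G2}:
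\begin{itemize}
\item[$-$] it is necessary, but not sufficient, that the functor preserve \emph{1/4-iso pullbacks}, that is, pullbacks with an invertible projection;
\item[$-$] it is sufficient that it preserve inverse images;
\item[$-$] it is also sufficient that it weakly preserve both 1/4-iso pullbacks and pullbacks consisting of surjections.
\end{itemize}
These authors pose the problem of closing the gap by a necessary and sufficient condition in terms of limit preservation. In \cite{G3} they prove that a functor preserving inverse images even has a \emph{greatest} normal lax extension, and hence a most permissive notion of bisimulation of this kind. This raises the question whether every functor with a normal lax extension has a greatest one. In this paper both questions are answered in the negative. A limit criterion does exist, but only after one passes from sets to ordered sets.

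The method resembles the treatment of the Gromov distance by Akhvlediani, Clementino and Tholen \cite{ACT}. They compare two spaces through the \emph{modules} between them, instead of gluing them into a common space, and they extend functors to modules by way of the Yoneda embedding, which is the source of our limit criterion. We likewise use modules to compare the operation symbols that present a functor. An equation glues the argument places of two symbols together, and equational reasoning iterates the gluing. But an equation also determines a module between the two sets of places, and a lax extension composes these modules. A normal extension exists precisely when composition yields no equation that gluing does not yield.

The two processes differ already on the Yoneda embedding of the discrete set $\{0,1\}$ into its powerset $D=\{\flat,0,1,\sharp\}$, where $\flat<0,1<\sharp$. Restricting the order of $D$ gives two modules
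\[
\lambda=\{(0,0),(1,1),(0,\sharp),(1,\sharp)\},\qquad
\lambda'=\{(0,0),(1,1),(\flat,0),(\flat,1)\},
\]
from $\{0,1\}$ to $D$ and back. Gluing along either of them identifies $0$ with $1$, but their composite is the identity of $\{0,1\}$. So if a binary operation $\alpha$ is linked by $\lambda$ to a quaternary one, and this is linked by $\lambda'$ to a binary operation $\beta$, gluing gives only $\alpha(x,x)=\beta(x,x)$, whereas normality demands $\alpha(x,y)=\beta(x,y)$. All our counterexamples grow out of this observation.

Section 2 fixes the terminology. In Section 3 we define the Gromov distance between terms and derive the criterion (Theorem \ref{t:exist}). Section 4 turns the example above into a family of functors. Section 5 contains the main result, that preservation of limits in $\Set$ cannot decide the existence of a normal lax extension (Theorem \ref{t:limits}), and shows that no test involving boundedly many elements can do so either (Theorem \ref{t:local}). Greatest extensions are treated in Section 6, and the complexity of the existence problem in Section 7.

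\section{Lax extensions and presentations}

Let $\V=(\V,\otimes,k)$ be a commutative unital quantale with $k>\bot$. The main examples are the two-element chain $\two$ and Lawvere's $\mathbb{P}_+=(([0,\infty],\geq),+,0)$. A \emph{$\V$-relation} $r:X\relto Y$ is a function $X\times Y\to\V$. Composition and converse are given by
\[
(r'\cdot r)(x,z)=\bigvee_{y}r(x,y)\otimes r'(y,z),\qquad r^\circ(y,x)=r(x,y).
\]
Ordinary relations, including graphs of total or partial maps, are regarded as $\V$-relations with values $k$ and $\bot$. This respects composition. Ordinary relations are also the modules between discrete ordered sets, and we use the word in this sense.

A $\V$-valued \emph{lax extension} of $F:\Set\to\Set$ assigns to every $r:X\relto Y$ a $\V$-relation $Lr:FX\relto FY$, monotonely in $r$, such that
\[
Lr'\cdot Lr\leq L(r'\cdot r),\qquad Ff\leq Lf,\qquad (Ff)^\circ\leq L(f^\circ)
\]
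for all composable $r,r'$ and all maps $f$. It is \emph{normal} if $L1_X=1_{FX}$ for all $X$. We call $F$ \emph{$\V$-normal} if it has a normal $\V$-valued lax extension, and \emph{normal} if it is $\two$-normal. The property passes to subfunctors (restrict $L$), to binary products (take meets), and to coproducts (use $\bot$ between different summands).

A \emph{signature} $\Sigma$ consists of symbols $\sigma$, each with a set $A_\sigma$ of argument places. A \emph{term} over $X$ is an expression $\sigma(s)$ with $s:A_\sigma\to X$. Terms form a functor $T$, with $Th(\sigma(s))=\sigma(h\cdot s)$. An \emph{equation} $\sigma(f)=\tau(g)$ is a pair of terms over a set $W$ of variables. Its \emph{instances} are the pairs $(\sigma(h\cdot f),\tau(h\cdot g))$ with $h:W\to X$. A collection $E$ of equations \emph{presents} the quotient of $T$ by the equivalence relations generated by all instances (see \cite{AT}). A functor is \emph{finitely presented} if $\Sigma$, $E$ and all the sets $A_\sigma$ and $W$ can be chosen finite. If proper classes are allowed, every functor $F$ has a presentation: take a symbol $\sigma_u$ with places $A$ for every set $A$ and every $u\in FA$, and the equations $\sigma_u(f)=\sigma_{Ff(u)}(1)$. We write $\sigma(s)$ also for the element represented by this term.

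Two terms $\sigma(s),\tau(t)$ over $X$ \emph{agree along} $\rho\subseteq A_\sigma\times A_\tau$ if $s(a)=t(b)$ for all $(a,b)\in\rho$. The \emph{module of the equation} $\sigma(f)=\tau(g)$ is
\[
g^\circ\cdot f=\{(a,b)\mid f(a)=g(b)\}.
\]
The two terms of every instance agree along it. In the other direction, the pairs of terms that agree along a given $\rho$ are the instances of a single equation $e_\rho$. Its variables form the quotient of $A_\sigma+A_\tau$ obtained by gluing along $\rho$. If $\rho$ is a partial map, then the module of $e_\rho$ is $\rho$ itself.

\section{The Gromov extension, Existence Theorem}

A \emph{system of modules} $\C$ on $\Sigma$ consists of sets $\C(\sigma,\tau)$ of ordinary relations $A_\sigma\relto A_\tau$ that contain the identities and are closed under composition and converse. For $r:X\relto Y$ we define the \emph{Gromov distance} $Gr:TX\relto TY$ by
\[
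Gr\big(\sigma(s),\tau(t)\big)=\bigvee_{\rho\in\C(\sigma,\tau)}\Big(k\wedge\bigwedge_{(a,b)\in\rho}r\big(s(a),t(b)\big)\Big).
\]
Two terms over $X$ are \emph{$\C$-equivalent} if they agree along some member of $\C$. The closure properties of $\C$ make this an equivalence relation, and it is preserved by the maps $Th$. Let $F_\C$ be the resulting quotient of $T$.

\begin{prop}\label{p:gromov}
$G$ induces a normal lax extension $L_\C$ of $F_\C$, and $L_\C(r^\circ)=(L_\C r)^\circ$.
\end{prop}

\begin{proof}
Clearly $G$ is monotone and commutes with converses. The identities of $\C$ give $Tf\leq Gf$. Now consider $r:X\relto Y$, $r':Y\relto Z$ and terms $\sigma(s),\tau(t),\tau'(t')$ over $X,Y,Z$. Let $v$ and $v'$ be the contributions of $\rho\in\C(\sigma,\tau)$ and $\rho'\in\C(\tau,\tau')$ to the joins defining $Gr$ and $Gr'$. Then $v\otimes v'\leq k$. For $(a,c)\in\rho'\cdot\rho$ there is $b$ with $(a,b)\in\rho$ and $(b,c)\in\rho'$, so that
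\[
v\otimes v'\leq r(s(a),t(b))\otimes r'(t(b),t'(c))\leq(r'\cdot r)(s(a),t'(c)).
\]
Since $\otimes$ preserves joins, $Gr'\cdot Gr\leq G(r'\cdot r)$ follows.

The value of $G1_X$ is $k$ on $\C$-equivalent terms and $\bot$ on all other pairs. Hence $Gr\cdot G1_X\leq Gr$ and $G1_Y\cdot Gr\leq Gr$ show that $Gr$ depends only on equivalence classes, and the induced extension is normal.
\end{proof}

For a collection $E$ of equations, let $\C_E$ be the system generated by their modules. Its members are the composites along finite chains of equations, each of which may be read in either direction.

We also need the free lifting $K:\Ord\to\Ord$ of a set functor $F$ to (pre)ordered sets; compare the posetification of \cite{BKV}. The ordered set $KZ$ is $FZ$ with the least preorder such that
\[
Ff(w)\leq Fg(w)\quad\text{for all $w\in FW$ and all $f,g:W\to Z$ with $f\leq g$.}
\]
If $Z$ is discrete, then so is $KZ$. The Yoneda embedding of a discrete set $X$ is $\yy_X:X\to PX$, $x\mapsto\{x\}$, where $PX$ is ordered by inclusion.

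\begin{theorem}[Existence Theorem]\label{t:exist}
For a functor $F$ presented by $\Sigma$ and $E$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is $\V$-normal;
\item[(ii)] $K\yy_X$ is fully faithful for every set $X$, that is, $F\yy_X(u)\leq F\yy_X(u')$ in $KPX$ implies $u=u'$;
\item[(iii)] any two $\C_E$-equivalent terms over $X$ are equal in $FX$.
\end{enumerate}
In particular, $\V$-normality does not depend on $\V$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $L$ be a normal lax extension, and let $c:PX\relto PX$ be the inclusion order. From $1\leq c$ and $c\cdot c\leq c$ we see that the condition $k\leq Lc(w,w')$ defines a preorder on $FPX$. For $f\leq g:W\to PX$ one has $g\cdot f^\circ\leq c$, hence $Fg\cdot(Ff)^\circ\leq Lc$. So this preorder contains the order of $KPX$. Now $F\yy_X(u)\leq F\yy_X(u')$ gives
\[
k\leq\big((F\yy_X)^\circ\cdot Lc\cdot F\yy_X\big)(u,u')\leq L(\yy_X^\circ\cdot c\cdot\yy_X)(u,u')=L1_X(u,u'),
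\]
and $u=u'$ follows.

(ii)$\Rightarrow$(iii). Let $\sigma(s)$ and $\tau(t)$ agree along $\rho_n\cdots\rho_1$, where $\rho_l$ is the module of an equation $\sigma_{l-1}(f_l)=\sigma_l(g_l)$ over $W_l$, and $\sigma_0=\sigma$, $\sigma_n=\tau$. Define $s_l:A_{\sigma_l}\to PX$ and $h_l:W_l\to PX$ recursively by
\[
s_0=\yy_X\cdot s,\qquad h_l(x)=\bigcup_{f_l(a)=x}s_{l-1}(a),\qquad s_l=h_l\cdot g_l.
\]
Then $s_{l-1}\leq h_l\cdot f_l$, so that in $KPX$
\[
\sigma_{l-1}(s_{l-1})\leq\sigma_{l-1}(h_l\cdot f_l)=\sigma_l(s_l).
\]
By induction, $s_l(b)=\{s(a)\mid(a,b)\in\rho_l\cdots\rho_1\}$. The agreement of the two terms therefore gives $s_n\leq\yy_X\cdot t$. Consequently $F\yy_X(\sigma(s))\leq F\yy_X(\tau(t))$, and (ii) applies.

(iii)$\Rightarrow$(i). The two terms of an instance of an equation are always $\C_E$-equivalent. Hence (iii) says that $F=F_{\C_E}$, and Proposition \ref{p:gromov} applies.
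\end{proof}

An equation $\sigma(f)=\tau(g)$ is \emph{regular} if $f$ and $g$ are both surjective. The following fact is a special case of the inverse-image criterion of \cite{G2}. We include a proof since it is needed in Section 7.

\begin{corollary}\label{c:regular}
A functor presented by regular equations is normal.
\end{corollary}

\begin{proof}
Keep the notation of the last proof. All the $\rho_l$ are now total and surjective. So each $b\in A_{\sigma_l}$ has a predecessor $a\in A_\sigma$ and a successor $a'\in A_\tau$ along the chain, and $s(a)=t(a')$ for any two such. Call this common value $t_l(b)$. Then $t_0=s$, $t_n=t$, and $\sigma_{l-1}(t_{l-1})$ agrees with $\sigma_l(t_l)$ along $\rho_l$. By regularity these two terms form an instance of the $l$-th equation. Hence (iii) holds.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The comma object of $\yy_X$ with itself is $X$. Condition (ii) says that $K$ preserves this comma object, so it is a limit condition in $\Ord$.
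\item Applied to $K$ and discrete objects, the Extension Theorem of \cite{ACT} gives the lax extension
\[
Lr=\{(u,u')\mid F\yy_X(u)\leq F\yy_r(u')\},\qquad\yy_r(y)=\{x\mid(x,y)\in r\}.
\]
Condition (ii) expresses its normality. For $\V=\two$ the equivalence of (i) and (ii) is thus a short step from that theorem. It is also close to the correspondence of \cite{G1} between lax extensions and liftings that preserve initial morphisms. Condition (iii) is a syntactic counterpart of the test by chains of relations in \cite{G2}, which we recall in Section 5.
\item Take one symbol for every non-empty set of places, and let $\C$ consist of all total surjective relations. Then $F_\C$ is the non-empty powerset functor. For $\V=\mathbb{P}_+$ and a metric $d$, the distance $L_\C d$ is the symmetric Hausdorff distance.
\end{enumerate}
\end{remarks}

\section{Functors built on the Yoneda embedding}

Let $D=\{\flat,0,1,\sharp\}$ be ordered as in the Introduction, and fix $m\geq2$. We use \emph{vertex symbols} $u_0,\dots,u_m$, where $u_j$ has the places
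\[
A_0=A_m=\{0,1\},\qquad A_j=D\quad(0<j<m).
\]
We also use \emph{edge symbols} $w_1,\dots,w_m$, each with the places $\{(x,y)\in D\times D\mid x\leq y\}$. From the places of $w_i$ there are partial surjections $p_i$ onto $A_{i-1}$ and $q_i$ onto $A_i$, given by
\[
p_i(x,y)=x\ \text{ if }x\in A_{i-1},\qquad q_i(x,y)=y\ \text{ if }y\in A_i.
\]
We call them the \emph{projections} of $w_i$ to the vertices $i-1$ and $i$. The only projection of $u_j$ is the identity of $A_j$. Every projection $\pi$ satisfies $\pi\cdot\pi^\circ=1$. The relation
\[
\lambda_i:=q_i\cdot p_i^\circ=\{(x,y)\in A_{i-1}\times A_i\mid x\leq y\}
\]
is a restriction of the order of $D$. Since $0$ and $1$ are incomparable,
\begin{equation}\label{eq:yoneda}
\lambda_m\cdots\lambda_1=1_{\{0,1\}}.
\end{equation}

A set of places is called \emph{decisive}
\begin{itemize}
\item[$-$] for $u_0$ or $u_m$, if it is $\{0,1\}$;
\item[$-$] for any other $u_j$, if it contains $\{\flat,0,1\}$ or $\{0,1,\sharp\}$;
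\item[$-$] for $w_i$, if it contains the preimage of a decisive set under $p_i$ or $q_i$.
\end{itemize}
All decisive sets contain $0$ and $1$, or $(0,0)$ and $(1,1)$. So any two decisive sets for the same symbol meet.

Moreover, $p_i$, $q_i$ and their converses map decisive sets to decisive sets. For the converses this is the definition. For $p_i$ and $q_i$ it suffices to check the same property for $\lambda_i$ and $\lambda_i^\circ$. But the image of $\{0,1\}$ under $\lambda_i$ is $\{0,1,\sharp\}\cap A_i$, and under $\lambda_i^\circ$ it is $\{\flat,0,1\}\cap A_{i-1}$.

A \emph{rectangle} is a relation $S\times S'$ with $S$ and $S'$ decisive. For $I\subseteq\{1,\dots,m\}$, let $\Sigma_I$ consist of all vertex symbols and the $w_i$ with $i\in I$. Let $\C_I$ be the system on $\Sigma_I$ generated by the $p_i,q_i$ with $i\in I$ and by all rectangles between symbols of $\Sigma_I$.

We say that a term $\sigma(s)$ \emph{has value} $z$ if $s$ is constantly $z$ on some decisive set. It \emph{reduces to} $u_j(s')$ if it agrees with $u_j(s')$ along a projection of $\sigma$ to $j$. Consider these conditions on a pair of terms:
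\begin{enumerate}
\item[(a)] they are identical;
\item[(b)] they have a common value;
\item[(c)] they reduce to a common term $u_j(s)$;
\item[(d)] for some $s$, one of them reduces to $u_0(s)$ and the other to $u_m(s)$.
\end{enumerate}

\begin{lemma}\label{l:classes}
For $I\neq\{1,\dots,m\}$, two $\Sigma_I$-terms are $\C_I$-equivalent if, and only if, they satisfy {\rm(a)}, {\rm(b)} or {\rm(c)}. For $I=\{1,\dots,m\}$ the same holds with {\rm(d)} added.
\end{lemma}

\begin{proof}
The four conditions give agreement along, respectively, an identity, a rectangle, a relation $(\pi')^\circ\cdot\pi$ with projections $\pi,\pi'$, and $(\pi')^\circ\cdot\lambda_m\cdots\lambda_1\cdot\pi$ or its converse. In the last case we use (\ref{eq:yoneda}).

Conversely, let $\sigma(s)$ and $\tau(t)$ agree along a composite $\rho$ of generators and their converses. The empty composite gives (a). By the two properties of decisive sets noted above, the composite of a rectangle with a generator or its converse, on either side, is a rectangle. So if a rectangle occurs in $\rho$, then $\rho$ is a rectangle, and (b) holds.

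Otherwise the composite alternates between vertex and edge symbols. After cancelling factors $\pi\cdot\pi^\circ$ we can write
\[
\rho=(\pi')^\circ\cdot\theta\cdot\pi.
\]
Here $\pi$ and $\pi'$ are projections of $\sigma$ and $\tau$ to vertices $j$ and $j'$. The relation $\theta:A_j\relto A_{j'}$ is the composite of relations $\lambda_i$ and $\lambda_i^\circ$, $i\in I$, along a walk from $j$ to $j'$ in the path $0,1,\dots,m$. Every step contains $(0,0)$ and $(1,1)$, and hence so does $\theta$.

Suppose first that the walk is empty, or that $j,j'\in\{0,m\}$ and $\theta$ is the identity. Since $\pi$ and $\pi'$ are surjective, there is a map $s'$ such that the two terms reduce to $u_j(s')$ and $u_{j'}(s')$. For $j=j'$ this is (c). For $j\neq j'$ it is (d), and the walk uses every edge, so that $I=\{1,\dots,m\}$.

In the remaining cases we find $\theta_0\subseteq\theta$ that has decisive domain and range and is connected as a bipartite graph on them. If $j,j'\in\{0,m\}$, then $\theta$ properly contains the identity of $\{0,1\}$, and we take $\theta_0=\theta$. If $0<j<m$, the first step relates $\flat$ or $\sharp$ to both $0$ and $1$, according to its direction. Hence $\theta$ contains $(\varepsilon,0)$ and $(\varepsilon,1)$ for some $\varepsilon\in\{\flat,\sharp\}$. Likewise, if $0<j'<m$, the last step shows that $\theta$ contains $(0,\varepsilon')$ and $(1,\varepsilon')$ for some $\varepsilon'\in\{\flat,\sharp\}$. The pairs so obtained, together with $(0,0)$ and $(1,1)$, form $\theta_0$.

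By surjectivity of the projections, $(\pi')^\circ\cdot\theta_0\cdot\pi$ is again connected, and its domain and range are decisive. Agreement along this relation gives (b).
\end{proof}

Now let $m\geq4$. On the terms of the full signature, let $\approx$ be the relation ``(a), (b) or (c)''. Any three terms belong to some $\Sigma_I$ with $|I|\leq3<m$. By Lemma \ref{l:classes}, $\approx$ is therefore an equivalence relation, and it is preserved by the maps $Th$. We put
\[
B=T/{\approx},\qquad N=F_{\C_{\{1,\dots,m\}}},
\]
and denote by $\eta:B\to N$ the quotient map. The functor $B$ is presented by the finitely many equations $e_\rho$, where $\rho$ is some $p_i$, some $q_i$, or a rectangle. A presentation of $N$ is obtained by adding $u_0(x,y)=u_m(x,y)$. Let $B_I\subseteq B$ be the subfunctor of elements represented by $\Sigma_I$-terms.

\begin{prop}\label{p:B}
\begin{enumerate}
\item $N$ is normal, and so is $B_I$ for every $I\neq\{1,\dots,m\}$.
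\item A normal functor whose presentation includes the equations of $B$ satisfies $u_0(x,y)=u_m(x,y)$. In particular, $B$ is not normal.
\item For every set $X$ and every $v\in NX$ there is $i$ with the following property: for all $h:X\to Y$, every element of $BY$ that $\eta$ maps to $Nh(v)$ lies in $B_{\{i\}}Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{l:classes} we have $B_I\cong F_{\C_I}$, so Proposition \ref{p:gromov} applies to both functors.

(2) The equations $e_{p_i}$ and $e_{q_i}$ have the modules $p_i$ and $q_i$. By (\ref{eq:yoneda}), the identity of $\{0,1\}$ lies in $\C_E(u_0,u_m)$, and Theorem \ref{t:exist}(iii) gives the equation. On the other hand, the terms $u_0(0,1)$ and $u_m(0,1)$ have no value and reduce only to themselves. So they are distinct in $B\{0,1\}$.

(3) Represent $v$ by $\sigma(s)$ and choose $i$ with $\sigma\in\Sigma_{\{i\}}$. Consider a term that equals $\sigma(h\cdot s)$ in $NY$. In case (a) it is a $\Sigma_{\{i\}}$-term. In case (b) it has a value $z$, and so equals $u_0(z,z)$ in $BY$. In cases (c) and (d) it equals, in $BY$, a term with a vertex symbol.
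\end{proof}

\section{Preservation of limits}

Let $\Delta:\D\to\Set$ be a diagram and $(c_d:X\to\Delta d)_{d\in\D}$ a cone. Every functor $H$ has a comparison map
\[
\kappa_H:HX\to\lim H\Delta.
\]
For a limit cone, $H$ \emph{preserves} the limit if $\kappa_H$ is bijective, and \emph{weakly preserves} it if $\kappa_H$ is surjective. We first show that, for an arbitrary cone, $B$ behaves at least as well as the normal functors associated with it.

\begin{lemma}\label{l:cone}
If $\kappa_N$ and all $\kappa_{B_{\{i\}}}$ are surjective, then so is $\kappa_B$. The same holds for injectivity.
\end{lemma}

\begin{proof}
Let $(x_d)\in\lim B\Delta$. There is $v\in NX$ with $\eta(x_d)=Nc_d(v)$ for all $d$. By Proposition \ref{p:B}(3), a single subfunctor $B_{\{i\}}$ contains all the $x_d$. So the family comes from an element of $B_{\{i\}}X\subseteq BX$.

For injectivity, let $x,x'\in BX$ have the same image under $\kappa_B$. Then $\eta(x)=\eta(x')$. By Proposition \ref{p:B}(3) with $h=1_X$, both elements lie in one $B_{\{i\}}X$, and hence they are equal.
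\end{proof}

\begin{theorem}\label{t:limits}
There are finitely presented functors $F$ and $F'$ such that $F$ is normal, $F'$ is not, and for every cone in $\Set$
\[
\kappa_F\text{ is injective}\iff\kappa_{F'}\text{ is injective},
\]
\[
\kappa_F\text{ is surjective}\iff\kappa_{F'}\text{ is surjective}.
\]
In particular, $F$ and $F'$ preserve the same limits and weakly preserve the same limits.
\end{theorem}

\begin{proof}
Take $m=4$ and put
\[
F=N+N+\sum_{i=1}^4B_{\{i\}},\qquad F'=F+B.
\]
By Proposition \ref{p:B}, $F$ is a coproduct of normal functors, while $F'$ has a subfunctor that is not normal. Both functors are finitely presented, since $B_{\{i\}}$ is presented by the equations $e_\rho$ with $\rho$ in the finite system $\C_{\{i\}}$.

If $\D$ is empty, both limits are singletons. The sets $FX$ and $F'X$ are both empty for $X=\varnothing$, and both have at least two elements otherwise. So the equivalences hold, and we may assume that $\D$ is non-empty.

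Elements of different summands then have different images under the comparison map. Hence the comparison map of a coproduct is injective precisely when those of all its summands are. The first equivalence now follows from Lemma \ref{l:cone}.

If $\D$ is connected, every compatible family lies in a single summand. So the second equivalence follows from Lemma \ref{l:cone} in the same way.

Finally, let $\D$ have at least two components. If $\lim N\Delta$ is empty, then so are $\lim F\Delta$ and $\lim F'\Delta$, because $F$ and $F'$ admit natural transformations to $N$. Both comparison maps are then surjective. Otherwise choose a family in $\lim N\Delta$. Place it in the first copy of $N$ on one component of $\D$, and in the second copy on all the others. The resulting family is compatible, and it lies neither in the image of $\kappa_F$ nor in that of $\kappa_{F'}$.
\end{proof}

Together with Theorem \ref{t:exist}, this settles the problem of \cite{G2} for all quantales at once.

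\begin{corollary}
For no $\V$ is $\V$-normality equivalent to a condition that depends only on which limits in $\Set$ a functor preserves and which it weakly preserves. This remains true when only finitely presented functors are considered.
\end{corollary}

By the theorem of \cite{MV} quoted in the Introduction, the same conclusion holds for the existence of a separating set of monotone predicate liftings.

For a relation $r\subseteq X\times Y$ with projections $p,q$, Barr's lifting is $\overline Fr=Fq\cdot(Fp)^\circ$. It is contained in $Lr$ for every $\two$-valued lax extension $L$. Normality is tested in \cite{G2} by means of the conditions
\[
r_n\cdots r_1=1_X\ \Longrightarrow\ \overline Fr_n\cdots\overline Fr_1\leq1_{FX}\eqno{(*_n)}
\]
for all $n$. We show that finitely many of them never suffice.

\begin{theorem}\label{t:local}
For every $n$ there is a finitely presented functor that is not normal, although each of its subfunctors generated by at most $n$ elements is normal. This functor satisfies $(*_l)$ for all $l\leq n$.
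\end{theorem}

\begin{proof}
Take $B$ with $m>\max\{n,3\}$. Any $n$ elements lie in some $B_I$ with $|I|\leq n<m$, and $B_I$ is normal. A pair in $\overline Br_l\cdots\overline Br_1$ is witnessed by one element of each of the sets $Br_1,\dots,Br_l$. For $l\leq n$ these lie in a normal subfunctor, and a normal lax extension of that subfunctor shows that the pair is diagonal when $r_l\cdots r_1=1_X$.
\end{proof}

\section{Greatest normal extensions}

Lax extensions of a functor are ordered pointwise, and larger extensions admit more bisimulations. Let $H$ be presented by two binary symbols $\alpha,\beta$, one quaternary symbol $\sigma$, and the equations
\[
\alpha(x,x)=\beta(x,x)=\sigma(x,x,x,y)=\sigma(y,x,x,x).
\]

\begin{theorem}\label{t:greatest}
For every $\V$, the functor $H$ has two normal $\V$-valued lax extensions, both commuting with converses, that lie below no common normal lax extension. In particular, $H$ has no greatest normal lax extension.
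\end{theorem}

\begin{proof}
Take $m=2$ in Section 4, write $\alpha,\sigma,\beta$ for $u_0,u_1,u_2$, and list the places of $\sigma$ as $\flat,0,1,\sharp$. Two terms are equal in $H$ exactly when they are identical or have a common value. By Lemma \ref{l:classes}, $H$ is therefore a subfunctor of both $F_{\C_{\{1\}}}$ and $F_{\C_{\{2\}}}$. Restricting the extensions of Proposition \ref{p:gromov} gives normal lax extensions $L^1$ and $L^2$ of $H$ that commute with converses.

Since $\lambda_i$ belongs to $\C_{\{i\}}$, we have
\[
k\leq L^1\lambda_1\big(\alpha(0,1),\sigma(1_D)\big),\qquad
k\leq L^2\lambda_2\big(\sigma(1_D),\beta(0,1)\big).
\]
By (\ref{eq:yoneda}), every lax extension $L$ above $L^1$ and $L^2$ satisfies
\[
k\leq L1_{\{0,1\}}\big(\alpha(0,1),\beta(0,1)\big).
\]
As $\alpha(0,1)\neq\beta(0,1)$ in $H\{0,1\}$, such an $L$ is not normal.
\end{proof}

Thus the hypothesis on inverse images in the theorem of \cite{G3} cannot be omitted.

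\section{Complexity}

For a finite presentation, with all argument places listed explicitly, Theorem \ref{t:exist}(iii) is an effective test. To determine its complexity we use the following theorem of Hearn and Demaine \cite{HD}. A \emph{constraint graph} is a cubic graph with edge weights $1$ and $2$. A \emph{configuration} is an orientation in which every vertex has incoming weight at least $2$. It is $\PSPACE$-complete to decide whether one given configuration can be transformed into another through a sequence of configurations, reversing one edge at a time.

\begin{theorem}\label{t:pspace}
It is $\PSPACE$-complete to decide whether a finite presentation defines a normal functor.
\end{theorem}

\begin{proof}
Condition (iii) of Theorem \ref{t:exist} fails precisely when, for some $\rho$ in $\C_E$, the two sides of $e_\rho$ are different in $FW$, where $W$ is the set of variables of $e_\rho$. One may guess a chain of equations step by step, storing only its end symbols and its composite $\rho$. Equality in $FW$ is a reachability problem in a graph whose vertices are terms of polynomial length and whose edges can be recognized in polynomial time. By Savitch's theorem \cite{Sa}, the whole test can be carried out in polynomial space.

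For hardness, consider a constraint graph with $n$ edges and two configurations $c,c'$, written as words in $\{0,1\}^n$. Let $R$ be presented by one symbol $\gamma$ with $2+n$ places and the following equations. Take an edge, together with an orientation of it and of its at most four neighbours, such that both its endpoints have incoming weight at least $2$ before and after its reversal. For each such choice impose
\[
\gamma(x,y;z_1,\dots,z_n)=\gamma(x,y;z_1',\dots,z_n').
\]
At the edges involved, $z$ and $z'$ spell the orientation before and after the reversal, with $x$ for $0$ and $y$ for $1$. At every other edge they carry the same fresh variable. These equations are regular, so $R$ is normal by Corollary \ref{c:regular}.

Let $Q$ be the functor $X\mapsto X^2$. Let $\gamma_c:Q\to R$ send $(x,y)$ to the term $\gamma(x,y;\dots)$ that spells $c$ with $x$ and $y$, and define $\gamma_{c'}$ likewise. The equations never change the first two arguments, and they act on terms $\gamma(0,1;\dots)$ over $\{0,1\}$ exactly as the permitted reversals do. Hence $\gamma_c(0,1)=\gamma_{c'}(0,1)$ if, and only if, $c$ can be transformed into $c'$. Moreover, the first two arguments define a retraction $\nu_R:R\to Q$ of $\gamma_c$.

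Now let $M$ be presented by the equations of $B$ for $m=4$, those of $R$, and
\[
u_0(x,y)=\gamma_c(x,y),\qquad u_4(x,y)=\gamma_{c'}(x,y).
\]
This presentation can be written down in polynomial time. We claim that $M$ is normal precisely when $c$ can be transformed into $c'$.

Suppose that it can. Then $\gamma_c=\gamma_{c'}$, and $M$ is the pushout of $u_0:Q\to N$ and $\gamma_c:Q\to R$. The map $u_0$ has a retraction $\nu_N$, which reads the arguments at the places $0,1$ of a vertex symbol and at the places $(0,0),(1,1)$ of an edge symbol. Indeed, every equation of $N$ respects this reading. The transformations
\[
\langle1_N,\gamma_c\cdot\nu_N\rangle:N\to N\times R,\qquad
\langle u_0\cdot\nu_R,1_R\rangle:R\to N\times R
\]
are injective and coincide on $Q$, and their images meet only in the image of $Q$. So $M$ is isomorphic to a subfunctor of $N\times R$, and hence it is normal.

Suppose that it cannot. Let $Q'\subseteq B$ be the subfunctor generated by $u_0$ and $u_4$. By the definition of $\approx$, it is presented by the single equation $u_0(x,x)=u_4(x,x)$. Since $\gamma_c(x,x)=\gamma_{c'}(x,x)$, the maps $\gamma_c,\gamma_{c'}$ define a transformation $Q'\to R$, and $M$ is its pushout along the inclusion $Q'\to B$. Pushouts of injections are injective, so $R$ embeds into $M$. Therefore $u_0(0,1)\neq u_4(0,1)$ in $M\{0,1\}$, and $M$ is not normal by Proposition \ref{p:B}(2).
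\end{proof}

\end{document}
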